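\documentclass[oneside,a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}_f}
\newcommand{\G}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
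\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{\large\textbf{ON THE EXPONENT OF THE NUMBER OF ABELIAN VARIETIES OVER $\F_p$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
Lee proved that there are at least $p^{\frac12g^2(1+o(1))}$ abelian varieties of dimension $g$ over a fixed prime field $\F_p$ as $g\to\infty$. We prove upper bounds with the same exponent. For all but finitely many $p$, the exponent $\frac12$ is exact for the number of principally polarizable abelian varieties, and for the number of all abelian varieties up to stable isomorphism or up to derived equivalence. For simple abelian varieties this holds for every $p$. The only factor left undetermined in the count of all isomorphism classes is the class number of a totally real order.
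\end{abstract}

\section{Introduction}

Let $p$ be a fixed prime. Let $B(p,g)$ be the number of isomorphism classes of abelian varieties of dimension $g$ over $\F_p$, and $B_{\rm sim}(p,g)$ the number of simple ones. Honda--Tate theory sorts these varieties into $p^{\frac14g^2(1+o(1))}$ isogeny classes, so the difficulty lies in the sizes of the classes. Lipnowski and Tsimerman \cite{LT18} proved that $\log B(p,g)=O(g^2)$. They also found that polarizations change the order of growth: the $g$-th power of a suitable elliptic curve has $\exp(\gg g^2\log g)$ non-isomorphic principal polarizations. Lee \cite{Lee20} then gave the bounds
\begin{equation}\label{eq:lee}
p^{\frac12g^2(1+o(1))}\le B_{\rm sim}(p,g)\le B(p,g)\le p^{\frac{45}4g^2(1+o(1))}.
\end{equation}

The question raised by these works is the true exponent. We show that it is $\frac12$ once the ideal classes of one totally real order are taken into account. These ideal classes are invisible in several natural counting problems, which we can therefore solve. Among abelian varieties of dimension $g$ over $\F_p$, let
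\begin{itemize}
\item $B^{\rm pp}(p,g)$ be the number of isomorphism classes which admit a principal polarization;
\item $B^{\rm sd}(p,g)$ be the number of isomorphism classes with $A\cong A^\vee$;
\item $B^{\rm st}(p,g)$ be the number of classes under stable isomorphism ($A^n\cong B^n$ for some $n\ge1$);
\item $B^{\rm der}(p,g)$ be the number of classes under derived equivalence ($D^b(A)\simeq D^b(B)$).
\end{itemize}
A subscript ``sim'' restricts a count to simple varieties. Our main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $*$ be any of pp, sd, st, der.
\begin{enumerate}[label=(\alph*)]
\item There is an absolute constant $p_0$ such that, for every prime $p\ge p_0$,
\[B^*(p,g)=p^{\frac12g^2(1+o(1))}\qquad(g\to\infty).\]
\item For every prime $p$, $B^*_{\rm sim}(p,g)=p^{\frac12g^2(1+o(1))}$.
\end{enumerate}
\end{theorem}

Thus the excess found in \cite{LT18} disappears completely when the polarization is forgotten, and what remains has the size predicted by $\dim\mathcal A_g=g(g+1)/2$.

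For $B(p,g)$ itself we prove the following. Let $F$ and $V$ be the Frobenius and Verschiebung of $A$, and let $E(A):=\End(A)\cap\Q[F+V]$, a totally real order.

\begin{theorem}\label{thm:real}
\begin{enumerate}[label=(\alph*)]
\item Let $p\ge p_0$. Uniformly in $H\ge1$, at most $H\,p^{\frac12g^2(1+o(1))}$ isomorphism classes of dimension $g$ satisfy $|\Pic E(A)|\le H$. For simple varieties this holds for every $p$.
\item For every $p$, the explicit set $\mathcal F_g$ of irreducible totally real polynomials of degree $g$ defined in Section \ref{sub:disc} satisfies
\[B_{\rm sim}(p,g)\ge p^{\frac12g^2(1+o(1))}\cdot\frac1{|\mathcal F_g|}\sum_{h\in\mathcal F_g}|\Pic(\Z[x]/(h))|.\]
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine the exponent of $B(p,g)$. By Theorem \ref{thm:real}(b), a proof that it is $\frac12$ would show that almost all $h\in\mathcal F_g$ have class number $\disc(h)^{o(1)}$. This is a large-degree analogue of the conjectures of Gauss and Hooley on real quadratic class numbers (see \cite{Hoo84,Dia26}). We also do not prove Theorem \ref{thm:main}(a) for small $p$. The constant $p_0$ is effective but very large, and it is needed only for varieties with a simple factor of multiplicity $\gg g$.
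\end{remark}

Section \ref{sec:lat} describes an isogeny class by lattices and introduces \emph{twist classes}, whose number $T(p,g)$ controls the four counts. Section \ref{sec:up}, the main part of the paper, bounds $T(p,g)$ from above. Section \ref{sec:low} gives the lower bounds. It follows Lee's use of Stark's inequality for relative class numbers, in a family of polynomials of the type introduced by DiPippo and Howe \cite{DH98}. The upper bound rests on four ingredients.
\begin{enumerate}[label=(\roman*)]
\item (Proposition \ref{prop:twist}) Twisting by the norm of an ideal class preserves the derived category. This is a finite field case of the equivalences of Mukai, Polishchuk and Orlov \cite{Muk81,Pol96,Orl02}, for which we give a direct proof.
\item (Proposition \ref{prop:mass}) Each lattice gives a random finite module $M$, whose distribution is dominated by the Cohen--Lenstra weight $1/|\Aut M|$. The idea of bounding the number of lattices by counting ideals on a surface is due to Yun \cite{Yun13}, in the case without multiplicities.
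\item (Proposition \ref{prop:sum}) If $E(A)$ is a large order, then $M$ imposes many congruences on the Weil polynomial. They are independent, like the adjoint conditions of a plane curve. This lets us sum over all isogeny classes at once.
\item (Lemma \ref{lem:heavy}) A factor of large multiplicity can make the number of lattices too large. But lattices with many generators are rare, and lattices with few generators mostly have large orbits.
\end{enumerate}

\section{Lattices and twists in an isogeny class}\label{sec:lat}

\subsection{Definitions and notation}

\begin{itemize}
\item Put $c:=\sqrt p$. Implied constants may depend on $p$. We write $Y\lesssim Y'$ if $Y\le e^{o(g^2)}Y'$, uniformly over isogeny classes of dimension at most $g$. A hat denotes $\otimes\,\wh\Z$, and $\A:=\wh\Q$.

\item Let $S:=\Z[F,V]/(FV-p)$ and $x:=F+V$. The ring $S$ is regular of dimension $2$ and is free over $\Z[x]$ with basis $1,F$. The involution exchanging $F$ and $V$ is written $\iota$ or with a bar.

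\item For an isogeny class $\CC$, write the characteristic polynomial of Frobenius as
\[\prod_{a=1}^n(T^2-\beta_aT+p)^{d_a},\qquad -2c\le\beta_1<\dots<\beta_n\le2c.\]
Let $h:=\prod_a(x-\beta_a)$, with irreducible factors $h_i$, and let $d_i$ be the common value of $d_a$ on the roots of $h_i$. The index $i=0$ is reserved for $h_0=x^2-4p=(F-V)^2$, if it occurs. Put $(t_i,m_i):=(h_i,d_i)$ for $i\ne0$, put $(t_0,m_0):=(F-V,2d_0)$, and let $m:=\max m_i$.

\item Let $K_i:=(S/t_i)\otimes\Q$, with ring of integers $\OO_i$ and absolute discriminant $D_i$. It is a CM-field for $i\ne0$, and $K_0=\Q(\sqrt p)$. Put
\[K:=\prod K_i,\quad\OO:=\prod\OO_i,\quad R:=S/\Big(\prod t_i\Big),\quad W:=\bigoplus K_i^{m_i},\quad\Lambda:=\bigoplus\OO_i^{m_i}.\]
Let $K^+:=\Q[x]/(h)\subset K$, with maximal order $\OO^+$ of discriminant $D^+=\prod D_i^+$.

\item Let $\ff$ be the conductor of $R$ in $\OO$, let $\Sigma$ be the set of maximal ideals of $R$ containing $\ff$, and let $\omega\ge|\Sigma|$ be the number of primes of $\OO$ dividing $\ff$. A subscript $\Sigma$ denotes the product of the completions at $\Sigma$.

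\item Let $\nu_i:=[\OO_i:S/t_i]$ and $r_{ii'}:=|S/(t_i,t_{i'})|$, and define
\[J=J(\CC):=\prod_i\nu_i^{m_i^2}\prod_{i<i'}r_{ii'}^{m_im_{i'}}.\]
\end{itemize}

We have $\nu_0\le2$ and, for $i,i'\ne0$,
\begin{equation}\label{eq:res}
\nu_i^2D_i=\disc(h_i)^2\,|\Res(h_i,x^2-4p)|,\qquad r_{ii'}=\Res(h_i,h_{i'})^2,\qquad r_{0i}=|\Res(h_0,h_i)|.
\end{equation}
Hence $\log J$ and $\sum\log D_i$ are $O(g^2)$. The conductor of the Gorenstein order $S/t_i$ has norm $\nu_i^2$, and its product with $\prod_{i'\ne i}t_{i'}$ lies in $\ff$. An ideal of $\OO$ of norm $e^{O(g^2)}$ has $o(g^2)$ prime factors, since at most $2g^{3/2}$ primes have norm below $\sqrt g$. Therefore
\begin{equation}\label{eq:omega}
[\Lambda:\ff\Lambda]\le J^2,\qquad\omega=o(g^2).
\end{equation}

\subsection{Description of an isogeny class by lattices}

Let $\G=\prod\G_i$ be the unit group of the endomorphism algebra of $\CC$, as an algebraic group over $\Q$. Then $\G_i(\Q)=\GL_{m_i}(K_i)$ for $i\ne0$, while $\G_0(\Q)$ is $\GL_{d_0}$ of the quaternion algebra over $K_0$ ramified only at the two real places. In particular $\G(\A)=\Aut_{\wh K}(\wh W)$.

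Let $X$ be the set of $R$-lattices in $W$, identified with their completions. Over $\F_p$ a Dieudonn\'e module is just an $S\otimes\Z_p$-module. So Tate and Dieudonn\'e modules give a bijection $L\mapsto A_L$ from $\G(\Q)\backslash X$ to the set of isomorphism classes in $\CC$; see \cite{Wat69} and \cite[Section 3]{LT18}. A polarization gives an alternating form on $\wh W$ whose adjoint involution is $\iota$ on $K$. If $L^*$ is the dual lattice, then $A_L^\vee=A_{L^*}$. We write $E(L):=E(A_L)=\{\alpha\in K^+:\alpha L\subset L\}$.

A \emph{genus} is an orbit of $\G(\A)$ on $X$. Let $Z:=\{z\bar z:z\in\wh K^\times\}$, a central subgroup. A \emph{twist class} is an orbit of $\G(\Q)Z$. Let $T(\CC)$ be the number of twist classes, and let $T(p,g)$ be its sum over the classes of dimension $g$.

Let $\G_i^1$ be the kernel of the reduced norm on $\G_i$. Strong approximation \cite[Theorem 7.12]{PR94} gives
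\begin{equation}\label{eq:sa}
A_{sL}\cong A_L\qquad\text{for }s\in\G_i^1(\A),\ d_i\ge2.
\end{equation}
Let $X^0:=\{L\in X:\OO L=\Lambda\}$. Its members contain $\ff\Lambda$, and the genera correspond to the orbits of $U:=\Aut(\wh\Lambda)$ on $X^0$. Let $U^+\subset U\cap Z$ be the group of squares of units of $\wh\OO^+$. Let $U^1:=\prod_{d_i\ge2}\SL_{m_i}(\wh\OO_i)$, and let $\kappa:=|\G(\Q)Z\backslash\G(\A)/U|$.

\begin{lemma}\label{lem:red}
We have $T(\CC)\le\kappa\,|U^+U^1\backslash X^0|$ and
\[\kappa\sqrt{D^+}\,J\lesssim\prod_a(2c)^{d_a^2}\prod_{a\ne b}|\beta_a-\beta_b|^{d_ad_b},\]
where the last product is over ordered pairs.
\end{lemma}

\begin{proof}
Every twist class contains some $\gamma L$, with $L\in X^0$ and $\gamma$ one of $\kappa$ double coset representatives. By \eqref{eq:sa}, the twist class of $\gamma L$ depends only on $\gamma$ and the $U^+U^1$-orbit of $L$. This proves the first claim.

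Write $\kappa=\prod\kappa_i$. Then $\kappa_0=O(1)$, by \eqref{eq:sa} when $d_0\ge2$. Let $i\ne0$.

If $m_i=1$, then $\kappa_i$ is the order of the cokernel, hence of the kernel, of $1+\iota$ on $\Pic\OO_i$. This is at most twice the relative class number \cite[Theorems 10.1 and 10.3]{Was97}. The class number formula and the convexity bound for $L(1,\chi)$ give
\[\kappa_i(D_i^+/D_i)^{1/2}\le C_\eps^{\deg h_i}D_i^\eps\qquad\text{for every }\eps>0.\]
If $m_i\ge2$, Minkowski's bound gives $\kappa_i\le|\Pic\OO_i|\le C^{\deg h_i}D_i$. Since $D_i^+\le D_i$, it follows that $\kappa_i(D_i^+)^{1/2}D_i^{-m_i^2/2}\le C^{\deg h_i}$. Now insert \eqref{eq:res} into the definition of $J$.
\end{proof}

\subsection{Properties of twists}

\begin{lemma}\label{lem:fm}
Let $\lambda:A\to A^\vee$ be a polarization over $\F_p$, and let $N\subset A$ be a finite subgroup of order prime to $p\deg\lambda$. Then $D^b(A/N)\simeq D^b(A^\vee/\lambda N)$.
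\end{lemma}

\begin{proof}
Choose a positive multiple $k$ of $\deg\lambda$ with $k\equiv1\pmod{|N|^2}$. By Lang's theorem, every Galois-invariant N\'eron--Severi class on an abelian variety over $\F_p$ comes from a line bundle over $\F_p$. Let $\mathcal M_1$ and $\mathcal M_2$ induce the polarizations $\lambda$ and $k\lambda^{-1}$. With $\mathcal P$ the Poincar\'e bundle, put $\mathcal K:=\mathcal P\otimes(\mathcal M_1\boxtimes\mathcal M_2)^{-1}$ on $A\times A^\vee$.

The map $\phi_{\mathcal K}(a,b)=(b-\lambda a,\,a-k\lambda^{-1}b)$ vanishes on $\Gamma:=\{(a,\lambda a):a\in N\}$. The pullback $(1,\lambda)^*\mathcal K$ is algebraically equivalent to $\mathcal M_1^{1-k}$, so the commutator pairing of $\mathcal K$ is trivial on $\Gamma$. By \cite[\S23]{Mum70}, the class of $\mathcal K$ descends to $Y:=(A\times A^\vee)/\Gamma$. After changing the $\mathcal M_j$ by elements of $\Pic^0$, the bundle $\mathcal K$ is the pullback of a line bundle $\mathcal K_0$ on $Y$ over $\F_p$.

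Let $\pi_1:A\to A/N$ and $\pi_2:A^\vee\to A^\vee/\lambda N$ be the quotient maps, and let $q_1,q_2$ be the projections of $Y$ to the two quotients. Define
\[\Phi:=Rq_{2*}(\mathcal K_0\otimes q_1^*-),\qquad\Psi:=Rq_{1*}(\mathcal K_0^{-1}\otimes q_2^*-)[\dim A].\]
The functor $\Phi_{\mathcal K}$ with kernel $\mathcal K$ is an equivalence whose inverse has kernel $\mathcal K^{-1}[\dim A]$ \cite{Muk81}. Since $\Gamma$ maps isomorphically to $N$ and to $\lambda N$, the map $A\times A^\vee\to Y$ is the base change of $\pi_j$ along $q_j$ for $j=1,2$. Base change and the projection formula give
\[\Phi\pi_{1*}\cong\pi_{2*}\Phi_{\mathcal K},\qquad\Psi\pi_{2*}\cong\pi_{1*}\Phi_{\mathcal K}^{-1}.\]
Hence, over $\overline\F_p$, the integral functors $\Psi\Phi$ and $\Phi\Psi$ fix the skyscraper sheaf of every closed point. Their kernels are therefore line bundles on the diagonal \cite[Lemma 3.31 and proof of Corollary 5.23]{Huy06}. So both are equivalences, and so is $\Phi$.
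\end{proof}

\begin{proposition}\label{prop:twist}
\begin{enumerate}[label=(\alph*)]
\item Varieties in one twist class are derived equivalent.
\item Two varieties in $\CC$ are stably isomorphic if and only if they lie in the same genus. In particular, varieties in one twist class are stably isomorphic.
\item At most $e^{O(g)}T(\CC)$ varieties in $\CC$ are self-dual.
\item The twist class of $A_L$ contains at most $|\Pic E(L)|$ varieties.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) It suffices to show that $A_{z^{-1}L}$ and $A_{\bar zL}$ are derived equivalent for all $L$ and $z$. Fix a polarization $\lambda$ of $A=A_L$. Both varieties depend only on $z$ modulo $K^\times\wh R^\times$. So we may assume that $z\in\wh\OO$, and that $z_\ell=1$ for the primes $\ell$ dividing $p\,[\OO:R]\deg\lambda$. Let $N:=z^{-1}L/L$. Then $A/N=A_{z^{-1}L}$ and $A^\vee/\lambda N=A_{z^{-1}L^*}=(A_{\bar zL})^\vee$. Apply Lemma \ref{lem:fm} and Mukai's equivalence.

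(b) The map $\gamma L\mapsto\det\gamma$ sends the varieties in the genus of $L$ onto the finite group
\[\Gamma_L:=\wh K^\times/\det\G(\Q)\det\Aut(\wh L).\]
By \eqref{eq:sa} it is injective unless $d_0=1$. Applying this to $L^k$ with $k=2|\Gamma_L|$ gives $A_{\gamma L}^k\cong A_L^k$. The converse is the Krull--Schmidt theorem over $\Z_\ell$.

(c) When $d_0=1$, the fibres of the map in (b) have $e^{O(g)}$ elements. Indeed, the stabilizer of a lattice in $\G_0^1(\A)$ contains a conjugate of the principal congruence subgroup of level $\ff\cap\OO_0$, and this ideal has norm $e^{O(g)}$.

Suppose that $A_L$ is self-dual. Then $\iota$ acts on $\Gamma_L$, and duality acts by $y\mapsto\bar y^{-1}$. So the self-dual varieties in the genus map into $\ker(1+\iota)$. This kernel has the same order as $\Gamma_L/(1+\iota)\Gamma_L$, onto which the twist classes in the genus surject.

(d) The group $Z$ acts on the twist class through $\Pic E(L)$.
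\end{proof}

\section{Upper bound of $T(p,g)$}\label{sec:up}

\subsection{Bound on the mass of finite modules}

For a finite $S$-module $M$ and a maximal ideal $\mm$, let $\sigma_\mm(M):=\dim_{S/\mm}\Hom_S(S/\mm,M)$. Fix $\eps>0$ and put
\[\wt(M):=\frac{|M|^{-\eps}}{|\Aut M|}\prod_\mm2^{\binom{\sigma_\mm(M)}2}.\]
We call $M$ \emph{symmetric} if its support is stable under $\iota$. Sums over $M$ are over isomorphism classes.

\begin{lemma}\label{lem:ff}
\begin{enumerate}[label=(\alph*)]
\item If $|S/\mm|=Q$, the sum of $\wt(M)$ over the modules supported in $\{\mm\}$ is $1+O_\eps(Q^{-1-\eps})$.
\item The sum of $\wt(M)$ over all symmetric modules is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use a form of the classical formulas of Lustig \cite{Lus55} and Feit--Fine \cite{FF60}. Let $T$ be free of rank $r$ over $S_\mm$. Choose $u\in\mm\setminus\mm^2$, and write $\bar I$ for the image of $I\subset T$ in $\bar T:=T/uT$, a free module over a discrete valuation ring.

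Fix $I'\subset T$ of finite index and $\bar I\subset\bar I'$ of finite index. The submodules $I$ with $(I:u)=I'$ and image $\bar I$ correspond to the lifts of $\bar I$ along $I'/uI'\to\bar I'$. The kernel of this map is isomorphic to $(T/I')[u]$, so there are $[\bar T:\bar I']^r$ lifts. By induction, each chain $\bar I_0\subset\bar I_1\subset\cdots$ of finite index submodules ending in $\bar T$ arises as $\overline{(I:u^i)}$ for exactly $\prod_{i\ge1}[\bar T:\bar I_i]^r$ submodules $I$. These have index $\prod_{i\ge0}[\bar T:\bar I_i]$.

The submodules of $\bar T$, counted by colength, have generating function $\prod_{j=0}^{r-1}(1-Q^jz)^{-1}$. Summing over the steps of the chain gives
\[\sum_I[T:I]^{-r}\,t^{\len(T/I)}=\prod_{i\ge1}\prod_{j=1}^r(1-Q^{-j}t^i)^{-1}.\]
Group the terms according to $M\cong T/I$, and let $\mu(M)$ be the minimal number of generators of $M$. For $y=Q^{-r}$ we obtain
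\[\sum_M\frac{t^{\len M}}{|\Aut M|}\prod_{0\le k<\mu(M)}(1-Q^ky)=\prod_{i,j\ge1}\frac{1-yQ^{-j}t^i}{1-Q^{-j}t^i}.\]
The coefficient of each power of $t$ is a polynomial in $y$, so the identity holds for all $y$. Take $y=-1$ and $t=Q^{-\eps}$. The right side is $1+O_\eps(Q^{-1-\eps})$, and $\prod_{k<\mu}(1+Q^k)\ge2^{\binom\mu2}$. Finally, Matlis duality exchanges $\mu$ and $\sigma_\mm$.

(b) The sum is a product over the maximal ideals $\mathfrak n$ of $\Z[x]$, and at most $Q$ of these have norm $Q$. If $\mathfrak n$ is split or inert in $S$, its factor is $1+O_\eps(Q^{-2-2\eps})$. In the split case this uses the symmetry of the support. Otherwise $\mathfrak n$ contains $x^2-4p$. There are at most two such ideals over each prime, and each contributes $1+O_\eps(Q^{-1-\eps})$. So the product converges.
\end{proof}

\subsection{Bound on the number of lattices}

For $L\in X$, let $\mu(L):=\max_\mm\dim_{S/\mm}L/\mm L$. For a finite module $M$, let $M^{\rm s}$ be the sum of its primary components at those $\mm$ for which $\mm$ and $\bar\mm$ both lie in the support.

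\begin{proposition}\label{prop:mass}
To each $L\in X^0$ one can attach a probability distribution $\Pr_L$ on finite $R$-modules supported in $\Sigma$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\sum_{L\in X^0}\Pr_L(M)\le J/|\Aut M|$ for every $M$.
\item With probability at least $\frac12$ we have $|M|\le e^{Cg^2}$, where $C$ depends only on $p$.
\item If $\Pr_L(M)>0$, then $\mu(L)\le m+\max_\mm\sigma_\mm(M)$.
\item If $\Pr_L(M)>0$ and $f\in\Z[x]$ kills $M^{\rm s}$, then $2fE(L)\subset\Z[x]/(h)$.
\end{enumerate}
In particular, $|X^0|\lesssim J$.
\end{proposition}

\begin{proof}
For $1\le j\le m$, let $s_j:=\prod_{m_i\ge j}t_i$ and $R_j:=S/(s_j)$. Regard $P:=\bigoplus_jR_j$ as a member of $X^0$. For $j\le k$ we have $\Hom(R_j,R_k)=R_k$ and $\Hom(R_k,R_j)=(s_j/s_k)R_k$. The index of $R_k$ in its normalization is the product of the $\nu_i$ and $r_{ii'}$ with $m_i,m_{i'}\ge k$. So $\nu_i$ occurs $m_i^2$ times in $[\End\Lambda:\End P]$. For $m_i\le m_{i'}$, the factor $r_{ii'}$ occurs $m_i^2+m_i(m_{i'}-m_i)$ times. Hence
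\[[\End\Lambda:\End P]=J.\]
Complete everything at $\Sigma$. Let $u\in\Hom(L,P)$ be Haar random, and let $\Pr_L$ be the distribution of $M:=P/uL$.

(a) Use the additive Haar measure on $\End W$ with $\vol(\End P)=1$. Let $I\subset P$ be isomorphic to $L$. Left and right multiplication by an element of $\Aut W$ scale the measure by the same factor, so
\[\Pr(uL=I)=\frac{\vol(\Aut L)}{[\Hom(I,P):\End P]}.\]
We claim that the denominator is $|\Hom(P,M)|$, where $M=P/I$. Since the $s_j$ divide one another, $P_j:=P/s_jP$ is torsion-free. Let $I_j$ be the image of $I$ in $P_j$. Then $\Hom(I,R_j)=\Hom(I_j,R_j)$. As $R_j$ is Gorenstein,
\[[\Hom(I,R_j):\Hom(P,R_j)]=[P_j:I_j]=|M/s_jM|=|\Hom(R_j,M)|.\]
The product over $j$ gives the claim.

The orbit $UL$ has at most $J/\vol(\Aut L)$ elements. There are at most $|\Hom(P,M)|/|\Aut M|$ submodules $I$ with $P/I\cong M$, and each is isomorphic to the members of exactly one orbit. This proves (a).

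(b) We have $|M|\le[\Lambda:L]\,\|u\|^{-1}$, where $\|u\|$ is the factor by which $u$ scales volume on $W$. Condition on the coset of $u$ modulo $\ff\End\Lambda\subset\Hom(L,P)$. Let $\pp$ be a prime of $\OO_i$ of norm $Q$ with $\pp^e\,\|\,\ff$.

The valuation of $\det u$ at $\pp$ is the sum, over the rows, of the valuation of a row modulo the span of the earlier rows. If this span has codimension $k$, the valuation is at least $e+j$ with probability at most $Q^{-jk}$. So the expected valuation of $\det u$ is at most $em_i+\sum_{k\ge1}(Q^k-1)^{-1}$. By \eqref{eq:omega},
\[\mathbb E\log|M|\le2\log[\Lambda:\ff\Lambda]+O(\omega)=O(g^2).\]
Markov's inequality gives (b).

(c) Outside $\Sigma$, the lattice $L$ needs at most $m$ generators. Let $\mm\in\Sigma$ have residue field $k$. The module $I=uL$ is a torsion module of projective dimension one over the completion of $S$ at $\mm$, so its minimal presentation is square. Thus
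\[\dim I/\mm I=\dim\Tor_1(I,k)\le\dim\Tor_1(P,k)+\dim\Tor_2(M,k)\le m+\sigma_\mm(M).\]

(d) Let $\mathfrak a:=\{y\in R:yE(L)\subset R\}$, an $\iota$-stable ideal containing $\ff$. The image of $uL$ in the summand $R_1=R$ of $P$ is an $E(L)$-module, so it lies in $\mathfrak a$. Hence $M$ surjects onto the symmetric module $R/\mathfrak a$, and therefore so does $M^{\rm s}$. It follows that $f\in\mathfrak a$, so $fE(L)\subset R\cap K^+$. For $y\in R\cap K^+$ we have $2y=y+\bar y\in\Z[x]/(h)$.

Finally, (a), (b) and Lemma \ref{lem:ff}(a) give $|X^0|\le2Je^{C\eps g^2}C_\eps^{\omega}$ for every $\eps>0$.
\end{proof}

\subsection{Summation over isogeny classes}

Put $\eta:=g^{-2}$ and
\[B_a:=c\prod_{b\ne a}\Big(1+\frac{\eta c}{|\beta_a-\beta_b|}\Big)\ge1.\]
The \emph{shape} of $\CC$ is the sequence $(d_a,\lfloor\beta_a/(\eta c)\rfloor)_{1\le a\le n}$. There are $e^{O(g\log g)}$ shapes in dimension at most $g$. An isogeny class is determined by its shape and $h$.

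\begin{lemma}\label{lem:adj}
Let $E$ be an order of $K^+$. At most $\pi^{2n}\sqrt{\disc E}\,\prod_aB_a$ isogeny classes have the same shape as $\CC$ and a polynomial $\tilde h$ satisfying $2\tilde hE\subset\Z[x]/(h)$.
\end{lemma}

\begin{proof}
Embed $K^+$ in $\mathbb R^n$ by the roots $\beta_a$. By Euler's formula, $\xi:=2\tilde h/h'$ lies in the trace dual $E^\vee$. It determines $\tilde h$. Since the shapes agree, $|\xi_a|\le2B_a$.

Consider the function
\[\phi(\xi):=\prod_a\Big(\frac{\sin(\pi\xi_a/4B_a)}{\pi\xi_a/4B_a}\Big)^2.\]
It is at least $(4/\pi^2)^n$ on this box. Its Fourier transform is supported in $(-1,1)^n$, which contains no nonzero element of $E$. Poisson summation gives $\sum_{\xi\in E^\vee}\phi(\xi)=\sqrt{\disc E}\,\prod_a4B_a$.
\end{proof}

Let $w(L):=2^{\binom{\mu(L)-m}2}$ if $\mu(L)\ge m$, and $w(L):=1$ otherwise. Define
\[\Omega(\CC):=\kappa\sum_{L\in U^+\backslash X^0}w(L),\qquad\Xi(\CC):=\kappa\sqrt{D^+}\,J\prod_aB_a.\]
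Both equal $1$ in dimension $0$. Lemma \ref{lem:red} gives $T(\CC)\le\Omega(\CC)$.

\begin{proposition}\label{prop:sum}
$\displaystyle\sum_{\dim\CC\le g}\Omega(\CC)/\Xi(\CC)\lesssim1$.
\end{proposition}

\begin{proof}
The group $U^+$ acts on $X^0$ through the squares of units of $\OO^+/(\ff\cap\OO^+)$. These make up a proportion at least $4^{-\omega}2^{-g}$ of that ring. The stabilizer of $L$ lies in the image of $E(L)$. So $[\OO^+:E(L)]\lesssim|U^+L|$, and
\[\Omega(\CC)\lesssim\kappa\sqrt{D^+}\sum_{L\in X^0}\frac{w(L)}{\sqrt{\disc E(L)}}.\]

Fix a shape. For a symmetric module $M'$, let $N(M')$ be the number of isogeny classes of this shape with $hM'=0$. If $\Pr_L(M)>0$, then Proposition \ref{prop:mass}(d) and Lemma \ref{lem:adj} give
\[1\le N(M^{\rm s})\le\pi^{2n}\sqrt{\disc E(L)}\,\prod_aB_a.\]
Multiply the term of $L$ by $2\sum_{|M|\le e^{Cg^2}}\Pr_L(M)\ge1$. Proposition \ref{prop:mass}(a) and (c) then give
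\[\frac{\Omega(\CC)}{\Xi(\CC)}\lesssim e^{C\eps g^2}\sum_M\frac{\wt(M)}{N(M^{\rm s})}
\le e^{C\eps g^2}C_\eps^{\omega}\sum_{\substack{M'\text{ symmetric}\\hM'=0}}\frac{\wt(M')}{N(M')}.\]
Here $M$ runs over the $R$-modules supported in $\Sigma$, and we summed over the complement of $M^{\rm s}$ using Lemma \ref{lem:ff}(a).

Now sum over the classes of the given shape. Each $M'$ occurs $N(M')$ times, so the total is $\lesssim e^{C\eps g^2}$ by Lemma \ref{lem:ff}(b). Sum over the shapes and let $\eps\to0$.
\end{proof}

\subsection{Bound on $\Xi(\CC)$}

We measure the multiplicities in $\CC$ by
\[\Delta=\Delta(\CC):=\sum_ad_a^2\log(2g/d_a).\]

\begin{lemma}\label{lem:xi}
If $\CC$ has dimension $g'\le g$, then $\Xi(\CC)\lesssim c^{g'^2}e^{6\Delta}$.
\end{lemma}

\begin{proof}
Put $y_a:=(\beta_a/c+a\eta)/(1+\frac1{2g})\in[-2,2]$. For $a\ne b$ we have
\[|\beta_a-\beta_b|+\eta c\le c\,(1+\tfrac1{2g})\,|y_a-y_b|.\]
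Since $d_ad_b\ge1$, Lemma \ref{lem:red} gives
\[\Xi(\CC)\lesssim c^{g'^2}\,2^{\sum d_a^2}\prod_{a\ne b}|y_a-y_b|^{d_ad_b}.\]
Write $y_a=2\cos\theta_a$ and $\varrho_a:=e^{-d_a/g}$. The kernel
\[k(a,b):=\sum_\pm\log\big|1-\varrho_a\varrho_be^{i(\theta_a\pm\theta_b)}\big|=-\sum_{j\ge1}\frac2j\,\varrho_a^j\varrho_b^j\cos j\theta_a\cos j\theta_b\]
is negative semidefinite. Its diagonal satisfies $-k(a,a)\le-2\log(1-\varrho_a^2)\le2\log(2g/d_a)$. The inequality $\varrho\,|1-e^{it}|^2\le|1-\varrho e^{it}|^2$ gives $\log|y_a-y_b|\le k(a,b)+(d_a+d_b)/g$. Hence
\[\sum_{a\ne b}d_ad_b\log|y_a-y_b|\le2\Delta+2\sum_ad_a^2.\]
The lemma follows because $\sum d_a^2\le\Delta/\log2$.
\end{proof}

\subsection{Factors of large multiplicity}

It remains to remove the factor $e^{6\Delta}$. Suppose that $\CC=\CC'\times\CC''$, where $\CC'$ and $\CC''$ have no common simple factor. Write $W=W'\oplus W''$ and $\Lambda=\Lambda'\oplus\Lambda''$ accordingly.

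\begin{lemma}\label{lem:heavy}
Fix $\delta>0$. Let $\rho\ge k\ge\delta g$ be integers such that $m_i\ge2k$ for every factor of $\CC''$. For $L'\in X^0(\CC')$, let $Y$ be the set of $L\in X^0(\CC)$ which project onto $L'$ and satisfy $\mu(L)\le\rho$. Then
\[|\SL(\wh\Lambda'')\backslash Y|\lesssim\big(J(\CC)/J(\CC')\big)^{1-k/\rho}.\]
\end{lemma}

\begin{proof}
For $L\in Y$, put $e(L):=[\Lambda'':L\cap W'']=[L'\oplus\Lambda'':L]$. We prove three estimates.

\smallskip
(1) $|Y|\lesssim J(\CC)/J(\CC')$.

Let $\mathcal Y$ be the set of all lattices in $W$ projecting onto $L'$. Those with $L\cap W''=L''$ correspond to $\Hom_S(L',W''/L'')$. Locally on $S$, the module $L'$ is the cokernel of a square matrix whose determinant is a unit times the product of the $t_i^{m_i}$ over $\CC'$. So this group has order $r:=\prod r_{ii'}^{m_im_{i'}}$, with $i$ in $\CC'$ and $i'$ in $\CC''$, whatever $L''$ is.

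Let $\G''$ be the group attached to $\CC''$. The maps $L\mapsto\OO L\cap W''$ and $L\mapsto\OO(L\cap W'')$ are $\G''(\A)$-equivariant maps from $\mathcal Y$ to the homogeneous space of $\OO$-lattices in $W''$. Since $\G''(\A)$ is unimodular, their fibres have the same size. The set $Y$ lies in one fibre of the first map. By Proposition \ref{prop:mass},
\[|Y|\le r\,|X^0(\CC'')|\lesssim rJ(\CC'')=J(\CC)/J(\CC').\]

\smallskip
(2) $\sum_{L\in Y}e(L)^{-\rho}\le4^\omega$.

Choose $\rho$ random elements of $(L'\oplus\Lambda'')_\Sigma$. They lie in $L_\Sigma$ with probability $e(L)^{-\rho}$. Given this, they generate $L_\Sigma$ with probability at least $4^{-|\Sigma|}$, because $\mu(L)\le\rho$ and $\prod_{j\ge1}(1-2^{-j})>\frac14$. The events of generating $L_\Sigma$ are disjoint for different $L$.

\smallskip
(3) For large $g$, the orbit of $L$ has at least $e(L)^k/2$ elements.

Call a $k$-tuple in $\Lambda''_\Sigma$ a frame if it is linearly independent modulo every prime $\pp\mid\ff$ belonging to a factor of $\CC''$. Take $k$ random elements of $L_\Sigma$ and project them to $W''_\Sigma$. The image of $L$ spans $\Lambda''/\pp\Lambda''$, which has dimension at least $2k$. So the projections are dependent modulo $\pp$ with probability at most $k2^{-k}$. As $\omega k2^{-k}\le\frac12$, there are $v_1,\dots,v_k\in L_\Sigma$ whose projections $v_j''$ form a frame. The same estimate shows that frames have density at least $\frac12$ in $(\Lambda''_\Sigma)^k$.

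For a random $s\in\SL(\wh\Lambda'')$, the tuple $(sv_j'')$ is a uniformly random frame. If $sL=L$, then $sv_j''-v_j''\in(L\cap W'')_\Sigma$ for all $j$. This has probability at most $2e(L)^{-k}$, which proves (3).

\smallskip
By (3) and H\"older's inequality, the number of orbits is at most
\[2\sum_{L\in Y}e(L)^{-k}\le2\,|Y|^{1-k/\rho}\Big(\sum_{L\in Y}e(L)^{-\rho}\Big)^{k/\rho}.\]
Now apply (1) and (2).
\end{proof}

\begin{theorem}\label{thm:upper}
For every $p$, we have $T_{\rm sim}(p,g)\lesssim p^{g^2/2}$. There is an absolute constant $p_0$ such that $T(p,g)\lesssim p^{g^2/2}$ for $p\ge p_0$.
\end{theorem}

\begin{proof}
Fix $\eps>0$. By Proposition \ref{prop:sum} and Lemma \ref{lem:xi}, the classes with $\Delta\le\eps g^2$ contribute $\lesssim c^{g^2}e^{6\eps g^2}$. A simple class has $\Delta=g\log2g$, so the first claim follows. For the second, it suffices to show that the classes with $\Delta>\eps g^2$ contribute $\lesssim c^{g^2}$ when $p\ge p_0$.

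For such a class put $\rho:=\lceil8\sqrt\Delta\,\rceil$. We split the orbits in Lemma \ref{lem:red} into two kinds.

\smallskip
\emph{Orbits with $\mu(L)>\rho$.} We have $m\le2\max d_a\le\frac52\sqrt\Delta$. So $\rho-m\ge\frac{11}2\sqrt\Delta$ and $w(L)\ge2^{12\Delta}\ge e^{6\Delta}$. These orbits contribute at most $\Omega(\CC)e^{-6\Delta}$. By Proposition \ref{prop:sum} and Lemma \ref{lem:xi}, the sum over $\CC$ is $\lesssim c^{g^2}$.

\smallskip
\emph{Orbits with $\mu(L)\le\rho$.} For some $j\ge1$, the roots with $2^{-j}g<d_a\le2^{1-j}g$ contribute at least $\Delta/(j(j+1))$ to $\Delta$. Let $\CC''$ be the corresponding factor of $\CC$, of dimension $\tau g$, and write $\CC=\CC'\times\CC''$. Then
\begin{equation}\label{eq:dyadic}
\Delta\le b_j2^{-j}\tau g^2,\qquad b_j:=2j(j+1)^2.
\end{equation}
Hence $j$ is bounded in terms of $\eps$. Since $\CC''$ has fewer than $2^j$ distinct roots, there are $g^{O_\eps(1)}$ possibilities for $\CC''$, and $\kappa(\CC'')=O_\eps(1)$.

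Let $k:=\lfloor2^{-j-1}g\rfloor\le\rho$ and $\theta:=k/\rho$. Choose representatives $L'$ of $U^+\backslash X^0(\CC')$ and apply Lemma \ref{lem:heavy} to each. The definition of $\Xi$ gives $\Xi(\CC')J(\CC)/J(\CC')\le\Xi(\CC)$. So the orbits under consideration contribute
\[\lesssim\Omega(\CC')\Big(\frac{J(\CC)}{J(\CC')}\Big)^{1-\theta}
\le\frac{\Omega(\CC')}{\Xi(\CC')}\,\Xi(\CC')^\theta\,\Xi(\CC)^{1-\theta}
\lesssim\frac{\Omega(\CC')}{\Xi(\CC')}\,c^{g^2-\theta\tau g^2}e^{6\Delta}.\]
The last step uses Lemma \ref{lem:xi}, together with $\Delta(\CC')\le\Delta$ and $(1-\tau)^2\le1-\tau$.

For large $g$ we have $\theta\ge2^{-j}g/(36\sqrt\Delta)$. By \eqref{eq:dyadic} and $\tau\le1$,
\[\frac{\theta\tau g^2}{\Delta}\ge\frac{2^{-j}\tau g^3}{36\Delta^{3/2}}\ge\frac{2^{j/2}}{36\,b_j^{3/2}}\ge b\]
for an absolute constant $b>0$. Put $p_0:=e^{12/b}$. For $p\ge p_0$ we get $c^{-\theta\tau g^2}e^{6\Delta}\le1$. Summing over $\CC''$, and over $\CC'$ by Proposition \ref{prop:sum}, gives $\lesssim c^{g^2}$.
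\end{proof}

\section{Lower bounds}\label{sec:low}

\subsection{Discriminant of $R$}\label{sub:disc}

Fix an odd prime $\ell\ne p$ and an integer $b$ with $\ell\,\|\,b^2-4p$. Let $\mathcal F_g$ be the set of polynomials
\[h=(F^g+V^g)+a_1(F^{g-1}+V^{g-1})+\dots+a_{g-1}(F+V)+a_g\in\Z[x],\qquad|a_i|\le\frac{c^i}{2g},\]
which are Eisenstein at $p$ and satisfy $\ell^2\mid h(b)$ and $\ell\nmid h'(b)$.

We have $F^k+V^k\equiv x^k\pmod p$. So we may take for $a_1,\dots,a_{g-2}$ any multiples of $p$ in the allowed ranges. For large $g$ the remaining conditions can then be met by choosing $a_{g-1}$ and $a_g$. Hence $|\mathcal F_g|=p^{\frac14g^2(1+o(1))}$.

\begin{lemma}\label{lem:disc}
Each $h\in\mathcal F_g$ defines a simple isogeny class of dimension $g$. With $R^+:=\Z[x]/(h)$, we have $|\disc R/\disc R^+|\ge(2/3)^gp^{g(g+1)/2}$.
\end{lemma}

\begin{proof}
Write $h(2c\cos\theta)=c^g(2\cos g\theta+\phi(\theta))$, so that $|\phi|\le1$ and $|\phi'|\le g$. The sign changes at $\theta=k\pi/g$ show that $h$ has $g$ roots in $(-2c,2c)$. As $h$ is irreducible, Honda--Tate theory gives the first claim.

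At a root $\beta=2c\cos\theta$ we have $|\cos g\theta|\le\frac12$. Hence $\sin\theta\ge2/(3g)$ and
\[|h'(\beta)|\cdot2c\sin\theta\ge(\sqrt3-1)\,g\,c^g.\]
So $|h'(\beta)|(4p-\beta^2)\ge\frac23c^{g+1}$. The product of the left side over all roots is $|\disc R/\disc R^+|$.
\end{proof}

\subsection{Class group of $R$}

\begin{lemma}\label{lem:minus}
For $h\in\mathcal F_g$, we have $|(1-\iota)\Pic R|\gtrsim p^{g^2/4}$ and $|\Pic R|\gtrsim p^{g^2/4}|\Pic R^+|$.
\end{lemma}

\begin{proof}
Stark's theorem \cite[Theorem 2]{Sta74}, in the form given in \cite[Theorem 4.7]{Lee20}, states that for $0<\eps\le\frac12$ there is $C(\eps)>0$ with
\[\frac{|\Pic\OO|}{|\Pic\OO^+|}\ge\frac{C(\eps)^g}{g\cdot g!}\,\Big|\frac{\disc\OO}{\disc\OO^+}\Big|^{\frac12-\frac1g-\eps}.\]
Only $o(g^2)$ places ramify in $K/K^+$. By the ambiguous class number formula, the number of $\iota$-fixed classes in $\Pic\OO$ is $\lesssim|\Pic\OO^+|$. Hence
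\begin{equation}\label{eq:stark}
|(1-\iota)\Pic\OO|\gtrsim|\disc\OO/\disc\OO^+|^{1/2}.
\end{equation}

Let a superscript $1$ denote the elements with $z\bar z=1$, and put $C^1(R):=\wh K^1/K^1\wh R^1$. By Hilbert's Theorem 90, $C^1(R)$ surjects onto $(1-\iota)\Pic R$. An element of the kernel has the form $\alpha u$ with $\alpha\in K^\times$ and $u\in\wh R^\times$. Then $\alpha\bar\alpha$ is a unit of $R^+$, and the element is trivial if this unit is a square. So the kernel has order at most $2^g$.

The field $K$ has $g^{O(1)}$ roots of unity. Therefore $|C^1(R)|\gtrsim|C^1(\OO)|\,[\wh\OO^1:\wh R^1]$. Norms of units of $\wh R$ include the squares of units of $\wh R^+$. Working at the primes dividing $\ff$, we obtain
\[[\wh\OO^1:\wh R^1]=\frac{[\wh\OO^\times:\wh R^\times]}{[N\wh\OO^\times:N\wh R^\times]}\ge8^{-\omega}2^{-g}\,\frac{[\OO:R]}{[\OO^+:R^+]}.\]
Together with \eqref{eq:stark} and Lemma \ref{lem:disc}, this proves the first claim.

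The image of $\Pic R^+$ in $\Pic R$ is killed by $1-\iota$. A class in the kernel of $\Pic R^+\to\Pic R$ is represented by a real idele $\alpha u$ as above. Then $\alpha/\bar\alpha$ is a root of unity, and the class is trivial if $\alpha=\bar\alpha$. So this kernel has order $g^{O(1)}$, and the second claim follows.
\end{proof}

\begin{proposition}\label{prop:low}
For $h\in\mathcal F_g$, the isogeny class of $h$ contains at least $|(1-\iota)\Pic R|$ principally polarizable varieties. It also meets at least that many derived equivalence classes.
\end{proposition}

\begin{proof}
The first part is a form of Howe's obstruction argument \cite{How95}. A polarization gives a form $\operatorname{Tr}(\delta y\bar y')$ on $\wh K$ with $\bar\delta=-\delta$. The trace dual of $R$ is $((F-V)h'(x))^{-1}R$. So there is an idele $\xi$ of $K^+$ with $(zR)^*=(\xi\bar z)^{-1}R$ for all $z\in\wh K^\times$. Changing the polarization multiplies $\xi$ by an arbitrary totally positive element $\alpha$ of $K^+$.

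By the conditions at $\ell$, the ring $\wh R^+$ has a factor $\Z_\ell$ at which $K/K^+$ is ramified. So the quadratic character of $K/K^+$ is nontrivial on the units of $\wh R^+$. Class field theory now gives $\alpha$ and $z$ with $\alpha\xi z\bar z\in\wh R^\times$. Then $A_{yzR}$ is principally polarized for every $y\in\wh K^1$. This proves the first claim.

By Orlov's theorem \cite[Theorem 2.19]{Orl02}, derived equivalent abelian varieties $A$ and $B$ over any field satisfy $A\times A^\vee\cong B\times B^\vee$. The lattice of $A_{zR}\times A_{zR}^\vee$ has second exterior power $(z/\bar z)\xi^{-1}R$. So the class of $z/\bar z$ in $\Pic R$ is a derived invariant of $A_{zR}$.
\end{proof}

\subsection{Number of genera}

\begin{proposition}\label{prop:genera}
For large $g$, some simple isogeny class of dimension $g$ has at least $p^{g^2/2-O(g^{3/2})}$ genera.
\end{proposition}

\begin{proof}
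Let $e$ be the largest integer below $g/2$ which is prime to $g$, so that $e\ge g/2-2$. Let $h:=F^g+V^g+p^e$. It has $g$ roots in $(-2c,2c)$. In $K$ the element $F^g$ is a root of $T^2+p^eT+p^g$. So at each place above $p$, the valuations of $F$ and $V$ are $e/g$ and $1-e/g$ in some order. Hence $x$ has valuation $e/g$, and $h$ is irreducible. Moreover $[\OO:\mm\OO]=p^{2e}$ for $\mm:=(F,V)$.

Let $j:=\lfloor\sqrt{2e}\rfloor$. The ring $\OO/\mm^j\OO$ has $p^{2ej}$ elements. An $S$-submodule generated by $1$ and $j$ further elements has at most $|S/\mm^j|^{j+1}=p^{j(j+1)^2/2}$ elements. Counting $j$-tuples of generators, we find at least
\[p^{j(2ej-j(j+1)^2/2)}=p^{g^2/2-O(g^{3/2})}\]
such submodules. Their preimages in $\OO$ lie in $X^0$, and a $U$-orbit contains at most $p^{2ej}$ of them.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:real}]
The upper bounds in Theorem \ref{thm:main}, and Theorem \ref{thm:real}(a), follow from Proposition \ref{prop:twist} and Theorem \ref{thm:upper}. Here we use that a principally polarizable variety is self-dual.

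Summing Proposition \ref{prop:low} over $\mathcal F_g$ and using Lemma \ref{lem:minus} gives the lower bounds for pp, sd and der. Note that derived equivalent varieties are isogenous, by Orlov's theorem. The lower bound for st follows from Propositions \ref{prop:genera} and \ref{prop:twist}(b). All the varieties constructed are simple.

Finally, $B_{\rm sim}(p,g)\ge\sum_{h\in\mathcal F_g}|\Pic R|$. So the second claim of Lemma \ref{lem:minus} gives Theorem \ref{thm:real}(b).
\end{proof}

\begin{thebibliography}{Mum70}
\footnotesize
\bibitem[Dia26]{Dia26} Y. Diao, On the average of class numbers of indefinite binary quadratic forms, arXiv:2610.28001.
\bibitem[DH98]{DH98} S. A. DiPippo and E. W. Howe, Real polynomials with all roots on the unit circle and abelian varieties over finite fields, J. Number Theory 73 (1998), 426--450.
\bibitem[FF60]{FF60} W. Feit and N. J. Fine, Pairs of commuting matrices over a finite field, Duke Math. J. 27 (1960), 91--94.
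\bibitem[Hoo84]{Hoo84} C. Hooley, On the Pellian equation and the class number of indefinite binary quadratic forms, J. Reine Angew. Math. 353 (1984), 98--131.
\bibitem[How95]{How95} E. W. Howe, Principally polarized ordinary abelian varieties over finite fields, Trans. Amer. Math. Soc. 347 (1995), 2361--2401.
\bibitem[Huy06]{Huy06} D. Huybrechts, Fourier--Mukai transforms in algebraic geometry, Oxford Univ. Press, 2006.
\bibitem[Lee20]{Lee20} J. Lee, On the lower bound of the number of abelian varieties over $\F_p$, arXiv:2002.04420.
\bibitem[LT18]{LT18} M. Lipnowski and J. Tsimerman, How large is $A_g(\F_q)$?, Duke Math. J. 167 (2018), 3403--3453.
\bibitem[Lus55]{Lus55} G. Lustig, \"Uber die Zetafunktion einer arithmetischen Mannigfaltigkeit, Math. Nachr. 14 (1955), 309--330.
\bibitem[Muk81]{Muk81} S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, Nagoya Math. J. 81 (1981), 153--175.
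\bibitem[Mum70]{Mum70} D. Mumford, Abelian varieties, Oxford Univ. Press, 1970.
\bibitem[Orl02]{Orl02} D. O. Orlov, Derived categories of coherent sheaves on abelian varieties and equivalences between them, Izv. Math. 66 (2002), 569--594.
\bibitem[PR94]{PR94} V. Platonov and A. Rapinchuk, Algebraic groups and number theory, Academic Press, 1994.
\bibitem[Pol96]{Pol96} A. Polishchuk, Symplectic biextensions and a generalization of the Fourier--Mukai transform, Math. Res. Lett. 3 (1996), 813--828.
\bibitem[Sta74]{Sta74} H. M. Stark, Some effective cases of the Brauer--Siegel theorem, Invent. Math. 23 (1974), 135--152.
\bibitem[Was97]{Was97} L. C. Washington, Introduction to cyclotomic fields, 2nd ed., Springer, 1997.
\bibitem[Wat69]{Wat69} W. C. Waterhouse, Abelian varieties over finite fields, Ann. Sci. \'Ec. Norm. Sup. (4) 2 (1969), 521--560.
\bibitem[Yun13]{Yun13} Z. Yun, Orbital integrals and Dedekind zeta functions, in: The legacy of Srinivasa Ramanujan, Ramanujan Math. Soc. Lect. Notes Ser. 20 (2013), 399--420.
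\end{thebibliography}

\end{document}
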